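\documentclass[11pt]{article}

\usepackage[ruled]{algorithm2e}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\F}{\mathcal{F}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbb{I}}
\DeclareMathOperator{\ALG}{ALG}

\title{A Short Proof of the Individually Fair Prophet Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An employer interviews candidates with independent random values and
must accept or reject each of them on the spot. The classic prophet
inequality says that the employer can secure half of the expected
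maximum value. Arsenis and Kleinberg proved that this remains true
when a candidate's chance of being hired, given their value, may
depend neither on their identity (IIF) nor on the arrival order (TIF).

In this work we prove their theorem with one telescoping product and
one inequality. Earlier arguments first solve an ex-ante relaxation,
so that at most one candidate is eligible on average, and then round
the solution online. We show that the relaxation is unnecessary. One
can declare eligible everyone whose value is at least half the
expected maximum, because the expected number of such candidates
cancels out of the analysis. The proof uses no linear program, quantile
or tie-breaking, and it applies to arbitrary distributions. We finally
give an IIF and TIF stopping rule that is $1/3$-competitive with a
single sample from each distribution, which answers a question of
Arsenis and Kleinberg.
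\end{abstract}

\section{Introduction}
\label{sec:intro}

Much of the appeal of the prophet inequality lies in how little it
takes to prove it. One sets a threshold at half the expected maximum,
hires the first candidate who reaches it, and checks in a few lines
that the expected value obtained is at least the threshold
\cite{KW12}. This rule favors candidates who come early. Arsenis and
Kleinberg \cite{AK22} showed that such favoritism can be removed at no
cost in the worst case: the factor $1/2$ is attained by stopping rules
under which candidates of equal value have equal chances, whoever they
are and whenever they arrive.

Their proof bounds the prophet by a linear program, symmetrizes an
optimal solution across candidates, halves it, and implements the
result using a characterization of fair stopping rules. The linear
program serves to limit the expected number of eligible candidates to
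one. The next example suggests that one could do without this limit.

\begin{example}
\label{ex:ones}
Suppose that all $n \ge 2$ candidates have value $1$. Any threshold
admits all of them or none, so the limit can be met only by discarding
candidates at random. Suppose we instead keep them all, add the option
of hiring nobody, and choose uniformly among these $n+1$ options. This
can be done online, by accepting each candidate with probability one
over the number of options that remain:
$\frac{1}{n+1}, \frac1n, \ldots, \frac12$. The rule is fair. Each
candidate's chance is small, but there are enough of them to make the
expected value $\frac{n}{n+1}$.
\end{example}

We use this idea to address two questions.
\begin{enumerate}
\item {\bf Can the fair prophet inequality be proved as directly as
the classic one?} In Section~\ref{sec:competitive} we keep the classic
threshold and run the rule of Example~\ref{ex:ones}, with the number
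of remaining options replaced by its expectation. This proves the main
theorem of \cite{AK22} (Theorems~5.1 and~5.5 there) in full, and
without the assumption of discrete supports.

\item {\bf Is one sample from each distribution enough for a fair,
competitive stopping rule?} With two samples, \cite{AK22} obtain the
ratio $1/9$, and they ask whether a constant is possible with one. In
Section~\ref{sec:sample} we obtain $1/3$, again by allowing more than
one eligible candidate on average. The proof of the main theorem does
not depend on that section.
\end{enumerate}

\subsection{Related Work}

The prophet inequality goes back to \cite{KS77}. Threshold rules were
analyzed by \cite{SC84}, from whom we take the device of splitting a
value into the threshold and the surplus above it. The threshold we
use is that of \cite{KW12}. The fairness notions are due to
\cite{AK22}, whose algorithm was later made explicit in \cite{MSWZ23}.
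Other approaches to fairness in prophet inequalities appear in
\cite{CCDN21,DFM26,HMP26}.

Closest to our proof is the literature on online contention resolution
\cite{Alaei14,FSZ16,LS18}. The shortest proof of the theorem that we
can assemble from it has three steps.
\begin{enumerate}
\item[(a)] Solve the ex-ante relaxation. That is, show that there are
a threshold and a tie-breaking probability under which the expected
number of eligible candidates is exactly one.
\item[(b)] Show that the expected total value of the eligible
candidates, ties included, is at least that of the prophet.
\item[(c)] Use the normalization in (a) to hire each eligible
candidate with probability exactly $1/2$. This can be done with
Alaei's ``magician'' \cite{Alaei14}, or with the random starting time
of Dughmi, Livanos and Nuti \cite[Section~3.3]{DLN26}.
\end{enumerate}
Our proof has no step (a). Step (b) becomes a single inequality with
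no ties to account for, and step (c) becomes an identity that holds
for every threshold.

The coins that we flip are not new. They correct for the probability
of reaching a candidate, as in \cite{Alaei14}, and they are the coins
that Algorithm~1 of \cite{AK22} would use if it were handed our hiring
probabilities. It is also known that when $b$ candidates are eligible
on average, each can be selected with probability $1/(1+b)$; see
\cite{ANN26} for much more general statements. Our contribution is to
observe that with the threshold of \cite{KW12} this yields the factor
$1/2$ \emph{whatever $b$ happens to be}.

Our single-sample rule belongs to the model of \cite{AKW14}. It
combines the random starting time of \cite{DLN26} with the symmetry
between samples and values used in \cite{AKW14,RWW20}. Preserving a
distribution while real data replace simulated data is also the
principle behind the stationary schemes of \cite{ANN26}.

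\section{Preliminaries}
\label{sec:prelim}

An instance of the \emph{hiring problem} consists of independent
non-negative values $X_1, \ldots, X_n$ with distributions
$\F_1, \ldots, \F_n$, which are known except in
Section~\ref{sec:sample}. The arrival order is a fixed permutation
$\pi \in S_n$. At step $t$ a \emph{stopping rule}, which may be
randomized, sees $X_{\pi(t)}$ and either hires candidate $\pi(t)$ and
halts, or rejects that candidate for good. We write $\ALG^\pi$ both
for a rule run in order $\pi$ and for the value it obtains, which is
zero if it hires nobody.

The \emph{prophet} obtains $M = \max_i X_i$, and a family of rules is
\emph{$c$-competitive} if $\expect[\ALG^\pi] \ge c \cdot \expect[M]$
for all $\pi$. We assume that $\expect[M] < \infty$.\footnote{Otherwise
some $X_i$ has infinite mean. Hiring a uniformly random candidate is
then fair in both senses below and has infinite expected value.} We
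write $z^+ = \max\{z,0\}$ and use $\ind[\cdot]$ for indicators.

\paragraph{The factor $1/2$ cannot be improved}
We recall the standard example. For $0 < \eps < 1$, let $X_1 = 1$, and
let $X_2$ be $1/\eps$ with probability $\eps$ and $0$ otherwise. Then
$\expect[M] = 2 - \eps$. In the order $(1,2)$, any stopping rule hires
candidate $1$ with some probability $a$, independently of $X_2$, so
its expected value is at most $a + (1-a)\,\expect[X_2] = 1$. Letting
$\eps \to 0$ rules out every factor above $1/2$.\footnote{If a common
support is required, as in \cite{AK22}, replace each $X_i$
independently, with probability $\eps^2$, by a uniform draw from
$\{0,1,1/\eps\}$. The input changes with probability at most
$2\eps^2$, so the expected value of the prophet and of any fixed rule
changes by at most $2\eps$.}

\section{Fairness}
\label{sec:fairness}

We use the two definitions of \cite{AK22}. Conditioning on $X_i = x$
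means fixing that value to $x$ and drawing everything else as usual.
This makes sense for every $x \ge 0$, and by independence it agrees
with ordinary conditioning.

\begin{definition}[Identity-Independent Fairness (IIF)]
A rule $\ALG^\pi$ is IIF if, for every $x$, the probability
$\Pr[\ALG^\pi \text{ hires } i \mid X_i = x]$ is the same for all
candidates $i$.
\end{definition}

\begin{definition}[Time-Independent Fairness (TIF)]
A family $\{\ALG^\pi\}_{\pi \in S_n}$ is TIF if, for every $i$ and
$x$, the probability $\Pr[\ALG^\pi \text{ hires } i \mid X_i = x]$ is
the same for all orders $\pi$.
\end{definition}

To establish both properties, it is enough to show that this
probability is a function of $x$ alone.

\section{A Competitive Fair Stopping Rule}
\label{sec:competitive}

We now prove the main theorem. Set
\[
T = \tfrac12\,\expect[M], \qquad
q_i = \Pr[X_i \ge T], \qquad
W = 1 + \sum_{i=1}^n q_i .
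\]
None of these depends on the arrival order. In the language of
Example~\ref{ex:ones}, $W$ is the expected number of options, counting
the option of hiring nobody. Let $\ALG^\pi$ be
Algorithm~\ref{alg:fair} run in order $\pi$. Its counter $w$ never
falls below $1$, so $1/w$ is always a probability.

\begin{algorithm}[ht]
\caption{Fair Threshold Rule}
\label{alg:fair}
\DontPrintSemicolon
$w \gets W$.\;
\For{each arriving candidate $i$}{
If $X_i \ge T$, then with probability $1/w$ {\bf hire} $i$ and halt.\;
$w \gets w - q_i$.\;
}
\end{algorithm}

\begin{theorem}[Fair Prophet Inequality]
\label{thm:main}
For every instance, the family $\{\ALG^\pi\}_{\pi \in S_n}$ is TIF,
each of its members is IIF, and
\[
\expect[\ALG^\pi] \ge \tfrac12\,\expect[M]
\quad \text{for all } \pi \in S_n .
\]
No larger constant is possible.
\end{theorem}

\begin{proof}
At step $t$ the counter equals $w_t = 1 + \sum_{s \ge t} q_{\pi(s)}$.
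Once reached, this step ends without a hire with probability
$1 - q_{\pi(t)}/w_t = w_{t+1}/w_t$. These ratios telescope, so step
$t$ is reached with probability $w_t/w_1 = w_t/W$, independently of
$X_{\pi(t)}$. Hence, for $i = \pi(t)$,
\begin{equation}
\label{eq:fair}
\Pr[\ALG^\pi \text{ hires } i \mid X_i = x]
= \frac{w_t}{W} \cdot \frac{\ind[x \ge T]}{w_t}
= \frac{\ind[x \ge T]}{W} .
\end{equation}
This is a function of $x$ alone, which proves IIF and TIF.

By \eqref{eq:fair} and the inequality $\sum_i (X_i - T)^+ \ge M - T$,
\[
W \cdot \expect[\ALG^\pi]
= \sum_{i=1}^n \expect\bigl[X_i \, \ind[X_i \ge T]\bigr]
= T \sum_{i=1}^n q_i + \sum_{i=1}^n \expect\bigl[(X_i - T)^+\bigr]
\ge T(W-1) + T = W \cdot T .
\]
Thus $\expect[\ALG^\pi] \ge T$. The example in
Section~\ref{sec:prelim} shows that the constant is optimal.
\end{proof}

No selection rule obtains more than $M$. The theorem therefore also
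gives the lower bound of $1/2$ in each of the comparisons between
offline, online, fair and unconstrained rules in
\cite[Figure~1]{AK22}.

The proof in \cite{AK22} yields slightly more than its statement,
namely half of the value $C^*$ of the ex-ante relaxation, and this is
retained as well. Here $C^*$ is the supremum of
$\sum_i \expect[X_i\, a_i(X_i)]$ over functions $a_i$ with values in
$[0,1]$ and $\sum_i \expect[a_i(X_i)] \le 1$. The only property of $T$
that we used is $\sum_i \expect[(X_i - T)^+] \ge T$. It also holds for
$T = C^*/2$, since $x\,a_i(x) \le T a_i(x) + (x-T)^+$ implies
$C^* \le T + \sum_i \expect[(X_i - T)^+]$.

\section{A Single-Sample Fair Prophet Inequality}
\label{sec:sample}

In this section the distributions are unknown, and the rule is given
one independent sample $Y_i \sim \F_i$ for each $i$. We assume
$n \ge 2$, since a lone candidate can simply be hired. As in
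\cite{AK22}, every value and every sample carries an independent
uniform priority in $[0,1]$ that breaks ties. All comparisons,
including those with thresholds, are between (value, priority) pairs,
and the $2n$ pairs are almost surely distinct.

Let $\Theta_0$ be the second largest of $Y_1, \ldots, Y_n$. We aim for
the analogue of \eqref{eq:fair} with $\Theta_0$ in place of $T$ and
$3$ in place of $W$. The counter of Algorithm~\ref{alg:fair} can no
longer be computed, so we use a random starting time, following
\cite{DLN26}. For $j \in \{1, \ldots, n\}$, let $\Theta_j$ be the
second largest of
\[
Y_1, \ldots, Y_{j-1}, X_j, Y_{j+1}, \ldots, Y_n .
\]
This is known as soon as candidate $j$ has been interviewed.

\begin{algorithm}[ht]
\caption{Single-Sample Stopping Rule}
\label{alg:sample}
\DontPrintSemicolon
Choose $J$ uniformly from $\{0, j_1, j_2\}$, where $Y_{j_1}, Y_{j_2}$
are the two largest samples.\;
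\If{$J \ne 0$}{
{\bf Reject} all arrivals up to and including candidate $J$.\;
If $Y_J < \Theta_J$, halt without hiring.\;
}
{\bf Hire} the first remaining candidate $i$ with $X_i > \Theta_J$, if
there is one.\;
\end{algorithm}

\begin{lemma}
\label{lem:sample}
In every order, Algorithm~\ref{alg:sample} hires candidate $i$, given
$X_i = x$, with probability $\frac13 \Pr[x > \Theta_0]$, where $x$
carries an independent uniform priority. In particular, the algorithm
is IIF and TIF.
\end{lemma}

\begin{proof}
Number the candidates in order of arrival, which does not affect
$\Theta_0$. Call the rule \emph{open} at step $t$ if, when candidate
$t$ arrives, it has reached its last line and has not yet hired. We
show by induction on $t$ that for every measurable set $A$,
\begin{equation}
\label{eq:open}
\Pr[\text{open at step } t, \ \Theta_J \in A]
= \tfrac13 \Pr[\Theta_0 \in A] .
\end{equation}
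The event on the left is determined by $J$, the samples and
$X_1, \ldots, X_{t-1}$, so it is independent of $X_t$. Since the rule
hires $t$ exactly when it is open at step $t$ and $X_t > \Theta_J$,
the lemma follows from \eqref{eq:open}.

At step $1$ the rule is open exactly when $J = 0$, which has
probability $1/3$ whatever the samples are. Between steps $t$ and
$t+1$, the left side of \eqref{eq:open} loses the runs that hire $t$.
By the inductive hypothesis and independence, the loss is
\[
\tfrac13 \Pr[\Theta_0 \in A, \ X_t > \Theta_0] .
\]
It gains the runs with $J = t$, $Y_t > \Theta_t$ and $\Theta_t \in A$.
If $Y_t > \Theta_t$, then at most one other sample exceeds $Y_t$, so
$t \in \{j_1, j_2\}$ and $J = t$ has conditional probability $1/3$.
The gain is therefore
\[
\tfrac13 \Pr[\Theta_t \in A, \ Y_t > \Theta_t] .
\]
Exchanging $X_t$ with $Y_t$ preserves the joint distribution of values
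and samples, and it exchanges $\Theta_0$ with $\Theta_t$. So the gain
equals the loss.
\end{proof}

\begin{lemma}
Algorithm~\ref{alg:sample} is $\frac13$-competitive.
\end{lemma}

\begin{proof}
For every $i$ we have $\Theta_0 \le \max_{k \ne i} Y_k$. By
Lemma~\ref{lem:sample}, three times the expected value of the
algorithm is
\begin{align*}
\sum_{i=1}^n \expect\bigl[X_i \, \ind[X_i > \Theta_0]\bigr]
&\ge \sum_{i=1}^n
\expect\Bigl[X_i \, \ind\bigl[X_i > \max_{k \ne i} Y_k\bigr]\Bigr] \\
&= \sum_{i=1}^n
\expect\Bigl[X_i \, \ind\bigl[X_i > \max_{k \ne i} X_k\bigr]\Bigr]
= \expect[M] .
\end{align*}
The first equality holds because $(Y_k)_{k \ne i}$ and
$(X_k)_{k \ne i}$ have the same distribution and are both independent
of $X_i$.
\end{proof}

\end{document}
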